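# Almost additive is not additive: quasi-Bernoulli measures, Bowen potentials, and domination in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quasi-Bernoulli measure need not be a Gibbs measure for any continuous potential, one-sided or two-sided. This answers a question of Cuneo. On uniformly hyperbolic systems the failure is generic: an open dense set of almost additive sequences with bounded variation is at unbounded distance from all Birkhoff sums of continuous functions. On the other hand, any error tending to infinity can be achieved. We also prove Ruelle's operator theorem, with a continuous eigenfunction, for every continuous potential satisfying Bowen's condition. This settles a problem left open by Walters and determines which quasi-Bernoulli measures are Gibbs on the one-sided shift. Finally, we classify the quasi-Bernoulli and the Gibbs matrix equilibrium states in every dimension, including those of the singular value function.

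## 1. Introduction

### 1.1. Definitions

Let $T$ be a continuous map of a compact metric space $X$, and write $S_nf=\sum_{k<n}f\circ T^k$. A sequence $\Phi=(\phi_n)_{n\ge1}$ in $C(X)$ is *almost additive* if its *defect*
$$D(\Phi)=\sup_{n,m}\|\phi_{n+m}-\phi_n-\phi_m\circ T^n\|_\infty$$
is finite. It has *bounded variation* if, for some $\varepsilon>0$, the differences $|\phi_n(x)-\phi_n(y)|$ are uniformly bounded whenever $d(T^kx,T^ky)\le\varepsilon$ for $0\le k<n$. A function $f\in C(X)$ is a *Bowen potential* if $(S_nf)$ has bounded variation. We call $\Phi$ *realisable* if
$$\sup_n\|\phi_n-S_nf\|_\infty<\infty\quad\text{for some }f\in C(X).$$

Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, $N\ge2$, with shift $\sigma$, and write $x|_n=x_0\cdots x_{n-1}$. The symbol $\asymp$ means equality up to a uniformly bounded factor. A fully supported probability measure $\mu$ on $\Sigma$ is *quasi-Bernoulli* if $\mu[uv]\asymp\mu[u]\mu[v]$ for all words $u,v$. It is *Gibbs for $f$* if $\mu[x|_n]\asymp e^{S_nf(x)}$; we absorb the pressure into $f$. This definition also makes sense for $f$ on the two-sided shift, but potentials for measures on $\Sigma$ are one-sided unless stated otherwise. Gibbs measures are quasi-Bernoulli, and invariant quasi-Bernoulli measures are ergodic.

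### 1.2. What was known

Almost additive thermodynamic formalism was developed by Barreira [Ba] and Mummert [Mu]. A basic question is whether it is more general than the classical theory.

**Almost additive sequences.** Bárány, Käenmäki and Morris [BKM] found a quasi-Bernoulli measure that is not Gibbs for any *Hölder* potential. Cuneo [Cu] proved that every almost additive sequence satisfies $\|\phi_n-S_nf\|_\infty=o(n)$ for some continuous $f$. For sequences with bounded variation he asked whether $f$ can be chosen Bowen, and whether the error can be made bounded. A bounded error would make every quasi-Bernoulli measure Gibbs.

Holanda and Santana [HS] showed that these two questions are equivalent for transitive hyperbolic systems, and recorded them as open even for full shifts. Carrasco and Rodriguez Hertz [CR] obtained a representation by "weak Bowen" functions, which need not be continuous; see also [CCCR].

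**Bowen potentials.** Ruelle's operator theorem is known under Walters' condition [W1], which is stronger than Bowen's. Under Bowen's condition, Walters [W2] obtained a bounded measurable eigenfunction. Its continuity is recorded as an open problem in [CER]; see also the account in [EFMV].

**Matrices.** For norm potentials of $2\times2$ matrices, [BKM] determined when the equilibrium state is quasi-Bernoulli and when it is Gibbs for a Hölder potential. In arbitrary dimension, Bochi and Morris [BM2] described the ergodic equilibrium states. Morris and Sert [MS] showed that, for irreducible tuples, a Bernoulli equilibrium state forces conformality.

### 1.3. Results

Consider two hypotheses on $(X,T)$.

* **(H1)** There are $\varepsilon,K>0$ such that $d(T^kx,T^ky)\le\varepsilon$ for $0\le k<n$ implies $\sum_{k<n}d(T^kx,T^ky)\le K$.
* **(H2)** There are $p\ge1$ and a compact set $\Lambda=T^p\Lambda$, disjoint from $T^i\Lambda$ for $0<i<p$, such that $T^p|_\Lambda$ is conjugate to the one-sided or two-sided full shift on four symbols.

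These are standard properties of subshifts of finite type with positive entropy, and of expanding maps and Anosov diffeomorphisms of closed manifolds.

**Theorem A.** *Assume (H1) and (H2). Let $\mathcal A$ be the space of almost additive sequences with bounded variation, with the seminorm $D$.*

1. *The realisable sequences are nowhere dense in $\mathcal A$.*
2. *There is $\Phi\in\mathcal A$ for which no Bowen potential $f$ satisfies $\|\phi_n-S_nf\|_\infty=o(n)$.*

*Moreover, every full shift on at least two symbols carries an invariant quasi-Bernoulli measure that is not Gibbs for any continuous potential, even a two-sided one.*

So both of Cuneo's questions have negative answers. The next theorem improves his $o(n)$ bound, and by Theorem A it is optimal.

**Theorem B.** *Let $(X,T)$ be arbitrary, let $\Phi$ be almost additive, and let $\omega(n)\to\infty$. There is $f\in C(X)$ with $\|\phi_n-S_nf\|_\infty\le\omega(n)$ for all large $n$.*

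The third theorem settles the continuity problem for Bowen potentials.

**Theorem C.** *Let $T$ be an open, distance-expanding, topologically exact map of a compact metric space, for example a one-sided mixing subshift of finite type. Let $f$ be a Bowen potential and put $L\psi(x)=\sum_{Ty=x}e^{f(y)}\psi(y)$. There are $\lambda>0$, a probability measure $\nu$ and a **continuous** function $h>0$ such that $L^*\nu=\lambda\nu$, $Lh=\lambda h$, and*
$$\lambda^{-n}L^n\psi\to h\int\psi\,d\nu\quad\text{uniformly, for every }\psi\in C(X).$$

**Corollary D.** *An invariant quasi-Bernoulli measure $\mu$ on $\Sigma$ is Gibbs for a continuous potential if and only if $\mu[x_0\cdots x_n]/\mu[x_1\cdots x_n]$ converges uniformly, that is, $\mu$ is a $g$-measure for a continuous $g$.*

Now let $\mathsf A=(A_1,\dots,A_N)\in GL(V)^N$, where $V$ is a Euclidean space of dimension $d$. Write $A_w=A_{w_1}\cdots A_{w_n}$. Let $\alpha_1\ge\dots\ge\alpha_d$ denote singular values, and set $\alpha_{d+1}=0$. We call $\mathsf A$

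* *irreducible* if it preserves no proper nonzero subspace;
* *almost multiplicative* if $\|A_uA_v\|\ge\kappa\|A_u\|\|A_v\|$ for some $\kappa>0$ and all $u,v$;
* *$k$-dominated* if $\alpha_{k+1}(A_w)\le C\tau^{|w|}\alpha_k(A_w)$ for some $C>0$, $\tau<1$ and all $w$;
* *conformally dominated* if, for some $1\le k\le d$, it is $k$-dominated and $\alpha_1(A_w)\asymp\alpha_k(A_w)$.

For $d=2$ the last condition says that $\mathsf A$ is dominated or strongly conformal in the sense of [BKM].

Let $\mathscr S$ be the closure of $\{cA_w:c\in\mathbb R\}$, where $w$ ranges over nonempty words. Let $r$ be the least rank of a nonzero element of $\mathscr S$. Let $X_u\subset\mathbb PV$ be the union of the projectivised images of the rank $r$ elements of $\mathscr S$, and $X_s$ the union of their projectivised kernels.

For a subadditive function $\phi$ on words put $P(\phi)=\lim\frac1n\log\sum_{|w|=n}e^{\phi(w)}$. Every invariant probability measure satisfies $h(\mu)+\lim\frac1n\int\phi(x|_n)\,d\mu\le P(\phi)$. It is an *equilibrium state* if equality holds.

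**Theorem E.** *For $j=1,\dots,J$ let $\mathsf A^{(j)}\in GL(V_j)^N$ be irreducible and let $\beta_j>0$. Let $\mu$ be an equilibrium state of*
$$\phi(w)=\sum_j\beta_j\log\|A^{(j)}_w\|.$$

1. *$\mu$ is quasi-Bernoulli if and only if every $\mathsf A^{(j)}$ is almost multiplicative. This holds if and only if $X_u\cap X_s=\emptyset$ for every $\mathsf A^{(j)}$.*
2. *The following are equivalent:*
   * *$\mu$ is Gibbs for a continuous potential;*
   * *$\mu$ is Gibbs for a Hölder potential;*
   * *every $\mathsf A^{(j)}$ is conformally dominated.*

Theorem E covers every ergodic equilibrium state of Falconer's singular value function
$$\varphi^s(A_w)=\|\wedge^{\lfloor s\rfloor}A_w\|^{1+\lfloor s\rfloor-s}\,\|\wedge^{\lceil s\rceil}A_w\|^{s-\lfloor s\rfloor},\qquad 0<s<d,$$
for an arbitrary invertible tuple. To see this, put the two exterior powers in block triangular form with irreducible diagonal blocks. For an ergodic measure, each top Lyapunov exponent is attained on a diagonal block. The measure is then an equilibrium state for the potential formed from those blocks. In the generic case the answer is particularly simple.

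**Corollary F.** *Suppose the Zariski closure of the semigroup generated by $\mathsf A$ contains $SL_d(\mathbb R)$, and let $0<s<d$. An equilibrium state of $\log\varphi^s$ is Gibbs for a continuous potential if and only if $\mathsf A$ is $k$-dominated for each $k\in\{\lfloor s\rfloor,\lceil s\rceil\}\setminus\{0,d\}$.*

**Examples.** Let $A_1=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $A_2=\begin{pmatrix}2&1\\1&2\end{pmatrix}$.

By Theorem E, the quasi-Bernoulli equilibrium state of $(A_1,A_2,I)$ from [BKM, Example 2.10] is not Gibbs for any continuous potential on $\Sigma$. So the theorem is new already in the plane.

The tuple $(A_1\otimes I,A_2\otimes I,I\otimes A_1,I\otimes A_2)$ is irreducible and almost multiplicative, and has no conformal generator. The products $A_1^n\otimes I$ and $A_1^n\otimes A_1^n$ show that it is not $k$-dominated for $k=1,2,3$. Thus the planar splitting into conformal and dominated generators [BKM, Corollary 2.5] fails in higher dimensions.

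### 1.4. Two standard facts

**(F1)** (Feng [Fe, Theorem 5.5], in the form stated in [BM2, §2].) Let $\psi$ be a subadditive function on words. Suppose there are a constant $C$ and a finite set $F$ of words with
$$\max_{v\in F}\psi(uvw)\ge\psi(u)+\psi(w)-C\quad\text{for all }u,w.$$
Then $\psi$ has a unique equilibrium state $\mu$, and $\mu[w]\asymp e^{\psi(w)-|w|P(\psi)}$.

After adding a constant, this applies to any $\psi$ for which $\psi(uv)-\psi(u)-\psi(v)$ is bounded. In that case $\mu$ is quasi-Bernoulli.

**(F2)** On a one-sided or two-sided full shift, if $\Phi$ is almost additive with bounded variation, then $\phi_n$ has uniformly bounded oscillation on the sets $\{x:x|_n=w\}$. This follows by using almost additivity to remove a bounded number of symbols from each end of $w$.

## 2. Proof of Theorem A

A function $q$ on a group is a *quasimorphism* if $D(q)=\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. It is *homogeneous* if $q(g^n)=nq(g)$. Every quasimorphism $q_0$ is at bounded distance from the homogeneous quasimorphism $g\mapsto\lim q_0(g^n)/n$.

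Let $\mathbb F$ be the free group on $a,b$. Following Brooks [Br], let $q_0(g)$ be the number of occurrences of $ab$ in the reduced word of $g$, minus the number of occurrences of $b^{-1}a^{-1}$. This is a quasimorphism. Its homogenisation $q$ has $q(a)=q(b)=0$ and $q(ab)=1$, so $D(q)\ge1$.

We work on the *full* shift over $\mathcal B=\{a,a^{-1},b,b^{-1}\}$, so that words need not be reduced. Let $\pi(w)\in\mathbb F$ be the element represented by $w$. The point is that any finite context can be cancelled further along the word, where a continuous function barely sees the cancellation.

**Lemma 1.** *Let $q$ be a homogeneous quasimorphism of $\mathbb F$. Let $(F_n)$ be a sequence of continuous functions on $\mathcal B^{\mathbb Z}$ or $\mathcal B^{\mathbb N}$ with defect $\delta$, and suppose that*
$$\sup_{n,x}|F_n(x)-q(\pi(x|_n))|<\infty.$$
*Then $D(q)\le24\delta$.*

*Proof.* Functions on $\mathcal B^{\mathbb N}$ pull back to $\mathcal B^{\mathbb Z}$, so we consider the two-sided case. For $g\in\mathbb F$, let $M(g)$ and $m(g)$ be the supremum and infimum of $F_n(x)$ over all $n\ge1$ and $x$ with $\pi(x|_n)=g$. Both $M-q$ and $m-q$ are bounded.

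Fix $g,h,k\in\mathbb F$, and take $x,n,y,n'$ with $\pi(x|_n)=g$ and $\pi(y|_{n'})=k$. Since $\mathbb F$ is a group, for every $R\ge1$ there is a word $v$ with
$$\pi(x_n\cdots x_{n+R-1}\;v\;y_{-R}\cdots y_{-1})=h.$$
Let $\ell=2R+|v|$, and let
$$z=\cdots x_{-1}x_0\cdots x_{n+R-1}\;v\;y_{-R}y_{-R+1}\cdots,$$
with $x_0$ in position $0$. Then $\pi(z|_{n+\ell+n'})=ghk$, and $F_{n+\ell+n'}(z)$ is within $2\delta$ of
$$F_n(z)+F_\ell(\sigma^nz)+F_{n'}(\sigma^{n+\ell}z).$$
The middle term lies in $[m(h),M(h)]$. As $R\to\infty$, the outer terms tend to $F_n(x)$ and $F_{n'}(y)$ by continuity. Taking suprema and infima over $x,n,y,n'$ gives
$$M(ghk)\ge M(g)+m(h)+M(k)-2\delta,$$
$$m(ghk)\le m(g)+M(h)+m(k)+2\delta.$$
Put $c=(M+m)/2$ and $\Delta=(M-m)/2$. The two inequalities say that
$$|c(ghk)-c(g)-c(h)-c(k)|\le\Delta(ghk)+\Delta(h)-\Delta(g)-\Delta(k)+2\delta.\tag{1}$$

Let $\Delta^*=\sup\Delta<\infty$. The right side of (1) is nonnegative. Letting $\Delta(g)$ and $\Delta(k)$ approach $\Delta^*$, we get $\Delta(h)\ge\Delta^*-2\delta$ for every $h$. Hence the right side of (1) is always at most $6\delta$.

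Taking $h=e$ shows that $c'=c+c(e)$ is a quasimorphism with $D(c')\le6\delta$. Since $c'-q$ is bounded, $q(g)=\lim c'(g^n)/n$. Therefore $|q-c'|\le6\delta$, and so $D(q)\le24\delta$. ∎

*Proof of Theorem A.* Fix a homogeneous quasimorphism $q$ with $D(q)>0$. Identify $\Lambda$ with the full shift over $\mathcal B$, and let $\Lambda_s=\{x\in\Lambda:x_0=s\}$. Choose $\tau>0$ so that $2\tau$ is less than the distances between distinct sets $\Lambda_s$, and less than the distances from $\Lambda$ to $T^i\Lambda$ for $0<i<p$.

For $0<t<\tau$ define $\gamma_t:X\to\mathbb F$ by $\gamma_t(x)=s$ if $d(x,\Lambda_s)<t$, and $\gamma_t(x)=e$ if there is no such $s$. Set
$$\phi_n(x)=\frac1\tau\int_0^\tau q\big(\gamma_t(x)\gamma_t(Tx)\cdots\gamma_t(T^{n-1}x)\big)\,dt.$$
Clearly $D(\Phi)\le D(q)$.

Changing one factor in the product changes the value of $q$ by at most $C_q=4D(q)+2\max_{s\in\mathcal B}|q(s)|$. The set of $t$ with $\gamma_t(x)\ne\gamma_t(y)$ has measure at most $4d(x,y)$. Thus
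$$|\phi_n(x)-\phi_n(y)|\le\frac{4C_q}{\tau}\sum_{k<n}d(T^kx,T^ky).$$
So each $\phi_n$ is continuous, and $\Phi\in\mathcal A$ by (H1). For $x\in\Lambda$ we have $\phi_{pn}(x)=q(\pi(x|_n))$.

(1) Suppose $\Psi=(\psi_n)\in\mathcal A$ is realised by $f$. Apply Lemma 1 to $F_n=(\phi_{pn}-\psi_{pn}+S_{pn}f)|_\Lambda$, whose defect is at most $D(\Phi-\Psi)$. We get
$$D(\Phi-\Psi)\ge D(q)/24.$$
The closure of the realisable sequences is therefore a proper linear subspace of $\mathcal A$, and so it has empty interior.

(2) Suppose $f$ is Bowen and $\|\phi_n-S_nf\|_\infty=o(n)$. The sequence $G_n=(\phi_{pn}-S_{pn}f)|_\Lambda$ has bounded variation and defect at most $D(q)$. If $\sigma^nx=x$, then $|G_n(x)-G_{kn}(x)/k|\le D(q)$ for all $k$, and hence $|G_n(x)|\le D(q)$. By (F2), $(G_n)$ is uniformly bounded. Lemma 1 applied to $F_n=S_{pn}f|_\Lambda$ now gives $D(q)=0$, a contradiction.

For the last assertion take $X=\{1,\dots,N\}^{\mathbb Z}$ and put $\psi(w)=\sup\{\phi_{|w|}(x):x|_{|w|}=w\}$. By (F2), $\psi(x|_n)-\phi_n(x)$ is bounded. By (F1) there is an invariant quasi-Bernoulli measure with $\mu[x|_n]\asymp e^{\phi_n(x)-nP}$ for a constant $P$. If $\mu$ were Gibbs for some $f\in C(X)$, then $f+P$ would realise $\Phi$, which is impossible. ∎

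## 3. Proof of Theorem B

The proof is a quantitative version of the completeness argument in [Cu], with different approximating functions. Let $D=D(\Phi)$ and $\phi_0=0$. For $R\ge1$ put
$$f_R=\frac1R\sum_{k=0}^{R-1}(\phi_{k+1}-\phi_k\circ T).$$
We claim that
$$\|S_nf_R-\phi_n\|_\infty\le2D(1+n/R).\tag{2}$$

Fix $x$ and write $\phi(i,l)=\phi_{l-i}(T^ix)$. Then
$$R\,S_nf_R(x)=\sum_{i=0}^{n-1}\sum_{l=i+1}^{i+R}\big(\phi(i,l)-\phi(i+1,l)\big)=\sum_{l=1}^{n+R-1}\big(\phi(a_l,l)-\phi(b_l,l)\big),$$
where $a_l=\max(0,l-R)$ and $b_l=\min(n,l)$. The $l$-th term is within $2D$ of $\phi_{b_l}(x)-\phi_{a_l}(x)$. These last quantities sum to exactly $R\phi_n(x)$, which proves (2).

Choose integers $R_k$ with $R_{k+1}\ge2R_k$ and $\omega(n)\ge20D(k+1)$ for all $n>R_k$. Let $g_k=f_{R_{k+1}}-f_{R_k}$. By (2), $\|S_ig_k\|_\infty\le8D$ for $i\le R_k$. Hence $\tilde g_k=S_{R_k}g_k/R_k$ satisfies $\|\tilde g_k\|_\infty\le8D/R_k$. Also, for every $n$,
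$$\|S_n(\tilde g_k-g_k)\|_\infty=\Big\|\frac1{R_k}\sum_{i<R_k}(S_ig_k\circ T^n-S_ig_k)\Big\|_\infty\le16D.$$

The function $f=f_{R_1}+\sum_k\tilde g_k$ is continuous. For each $k$ it can be written as
$$f=f_{R_k}+\sum_{j<k}(\tilde g_j-g_j)+\sum_{j\ge k}\tilde g_j.$$
For $k\ge2$ and $R_{k-1}<n\le R_k$ this gives
$$\|S_nf-\phi_n\|_\infty\le4D+16D(k-1)+16D\le20Dk\le\omega(n).\qquad∎$$

## 4. Proofs of Theorem C and Corollary D

The new part is Step 2. It combines a maximum principle with the "half-relaxed limits" used by Barles and Perthame for viscosity solutions. A related continuity phenomenon for coboundaries on one-sided shifts was found by Quas [Qu].

*Proof of Theorem C.* The Schauder–Tychonoff theorem gives a probability measure $\nu$ and $\lambda>0$ with $L^*\nu=\lambda\nu$. Subtracting $\log\lambda$ from $f$, we may assume $\lambda=1$.

**Step 1: a Harnack inequality.** We use two standard properties of $T$. There is $\theta<1$ such that, for all small $\varepsilon>0$:

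* if $d(x,y)<\varepsilon$, the points $x'\in T^{-n}x$ and $y'\in T^{-n}y$ can be paired so that $d(T^kx',T^ky')\le\theta^{n-k}d(x,y)$ for $0\le k\le n$;
* there is $p$ such that $T^{-p}x$ is $\varepsilon$-dense for every $x$.

Fix $\varepsilon$ so small that Bowen's condition holds at scale $\varepsilon$, with bound $B$.

Let $\psi>0$ be continuous. For large $n$, paired points satisfy $\psi(x')\ge\psi(y')/2$. Given arbitrary $x,y$, choose $x_1\in T^{-p}x$ within $\varepsilon$ of $y$. Then
$$L^{n+p}\psi(x)\ge e^{-p\|f\|_\infty}L^n\psi(x_1)\ge c\,L^n\psi(y),\qquad c=\tfrac12e^{-p\|f\|_\infty-B}.$$
Integrating against $\nu$ in $y$, and separately in $x$, gives
$$c\,\nu(\psi)\le L^n\psi\le c^{-1}\nu(\psi)\quad\text{for all large }n.\tag{3}$$
The constant $c$ does not depend on $\psi$.

**Step 2: a continuous eigenfunction.** Define
$$h^+(x)=\lim_{k\to\infty}\ \sup\{L^n1(y):n\ge k,\ d(x,y)<1/k\},$$
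and define $h^-$ in the same way with the infimum. Then $h^+$ is upper semicontinuous, $h^-$ is lower semicontinuous, and $c\le h^-\le h^+\le c^{-1}$ by (3). Since $f$ and the finitely many local inverse branches of $T$ are continuous, the identity $L^{n+1}1=L(L^n1)$ gives
$$h^+\le Lh^+,\qquad Lh^-\le h^-.$$

The ratio $h^+/h^-$ is upper semicontinuous. It therefore attains its maximum $R$ on a nonempty closed set $Z$. For $x\in Z$,
$$h^+(x)\le Lh^+(x)\le R\,Lh^-(x)\le R\,h^-(x)=h^+(x).\tag{4}$$
All these inequalities are thus equalities. Since $h^+\le Rh^-$ and all the weights in $L$ are positive, $h^+=Rh^-$ at every preimage of $x$. So $T^{-1}Z\subset Z$. Backward orbits are dense, and hence $Z=X$.

The function $h^+=Rh^-$ is now both upper and lower semicontinuous, so it is continuous. By (4) it is fixed by $L$. Put $h=h^+/\nu(h^+)$.

**Step 3: convergence.** Let $\psi\in C(X)$ and $a_n=\min(L^n\psi/h)$. The sequence $a_n$ is nondecreasing and bounded above by $\nu(\psi)$. Call its limit $a$. For $\eta>0$, apply (3) to the positive function $L^k\psi-(a_k-\eta)h$. This gives
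$$a-a_k+\eta\ge c\,(\nu(\psi)-a)/\max h.$$
Letting $k\to\infty$ and $\eta\to0$ shows that $a=\nu(\psi)$. The same argument for $-\psi$ shows that $\max(L^n\psi/h)\to\nu(\psi)$. ∎

*Proof of Corollary D.* Suppose $\mu$ is Gibbs for a continuous $f$. Then $f$ is Bowen and $L^n1\asymp1$, so Theorem C applies with $\lambda=1$. The measure $h\nu$ is invariant, and
$$(h\nu)[w]=\int e^{S_{|w|}f(wx)}h(wx)\,d\nu(x)\asymp\mu[w].$$
Since $\mu$ is ergodic, $\mu=h\nu$. The function $g=e^fh/(h\circ\sigma)$ is continuous, and $\mu[aw]=\int_{[w]}g(ax)\,d\mu(x)$ for each letter $a$ and word $w$. Hence the ratios converge uniformly to $g$.

Conversely, suppose the ratios converge uniformly to $g$. Then $g$ is continuous, and it is positive by the quasi-Bernoulli property. The same property gives
$$\exp\big(S_n(\log g)(x)\big)=\lim_{m\to\infty}\frac{\mu[x_0\cdots x_m]}{\mu[x_n\cdots x_m]}\asymp\mu[x|_n].\qquad∎$$

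## 5. Matrix equilibrium states

### 5.1. Almost multiplicative semigroups

Irreducibility, almost multiplicativity and the objects $\mathscr S,r,X_u,X_s$ make sense for any semigroup $\mathcal S\subset GL(V)$. Write $\rho$ for the spectral radius. If $\mathcal S$ is almost multiplicative, the defining inequality extends to $\mathscr S$ by continuity. Gelfand's formula then gives
$$\rho(B)\ge\kappa\|B\|\qquad(B\in\mathscr S).\tag{5}$$

**Lemma 2.** *For an irreducible semigroup $\mathcal S\subset GL(V)$ the following are equivalent:*

* (a) *$\mathcal S$ is almost multiplicative;*
* (b) *a product of two nonzero elements of $\mathscr S$ is nonzero;*
* (c) *$X_u\cap X_s=\emptyset$;*
* (d) *some nonempty compact set $\mathcal C\subset\mathbb PV$ with $\mathcal S\mathcal C\subset\mathcal C$ is disjoint from $X_s$.*

*Proof.* The equivalence of (a) and (b) follows from compactness of the unit sphere of $\mathscr S$.

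(b)⇒(c). If $B,B'\in\mathscr S$ have rank $r$ and $\ker B\cap\operatorname{im}B'\ne0$, then $BB'$ has rank less than $r$. So it is zero.

(c)⇒(d). Take $\mathcal C=X_u$.

(d)⇒(b). Suppose $BB'=0$ with $B,B'\in\mathscr S$ nonzero. By irreducibility $\mathcal C$ spans $V$, so $B'v\ne0$ for some $[v]\in\mathcal C$. Since $\mathcal C$ is closed and invariant, $[B'v]\in\mathcal C$. Take $Q\in\mathscr S$ of rank $r$. By irreducibility, $QgB\ne0$ for some $g\in\mathcal S$. This element has rank $r$ and kills $B'v$. So $[B'v]\in X_s$, a contradiction. ∎

**Lemma 3.** *Let $\mathcal S\subset GL(V)$ be irreducible and almost multiplicative. If $W\ne0$ is a subspace with finite $\mathcal S$-orbit, then $\|B|_W\|\asymp\|B\|$ for $B\in\mathscr S$.*

*Proof.* The semigroup acts on the orbit $\mathcal W$ as a transitive permutation group, and the members of $\mathcal W$ span $V$. By taking limits, each $B\in\mathscr S$ maps each member of $\mathcal W$ into some member. By compactness it suffices to show that no nonzero $B\in\mathscr S$ vanishes on a member.

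Suppose otherwise, and choose a nonzero $B$ vanishing on as many members as possible. Choose members with $BW_0=0$ and $0\ne BW_1\subset W_2$, and choose $g\in\mathcal S$ with $gW_2=W_0$. Then $BgB\ne0$ by Lemma 2. It vanishes wherever $B$ does, and also on $W_1$. This contradicts the choice of $B$. ∎

### 5.2. An algebraic rigidity lemma

We use the following standard facts; see [BQ]. Let $\mathcal S\subset\prod_jGL(V_j)$ be a semigroup acting irreducibly on each $V_j$. Its Zariski closure $G$ is a group. The Zariski identity component $G^0$ is a normal subgroup of finite index, is reductive, and is an irreducible variety. The set $\mathcal S\cap G^0$ is Zariski dense in $G^0$. Each $V_j$ is a direct sum of irreducible $G^0$-submodules, and each such submodule has finite $G$-orbit.

We also need the following result.

**Benoist's theorem** ([BQ, Theorem 7.4]). *Let $\Gamma$ be a Zariski dense subsemigroup of a Zariski connected semisimple real algebraic group, with Cartan subspace $\mathfrak a$ and Jordan projection $\lambda$. Then the elements $\lambda(gh)-\lambda(g)-\lambda(h)$, for $g,h\in\Gamma$, generate a dense subgroup of $\mathfrak a$.*

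Benoist's work was first applied to rigidity questions for matrix equilibrium states by Morris and Sert [MS], and the next lemma follows their idea. For a tuple $B=(B_j)$ write
$$\chi(B)=\sum_j\beta_j\log\rho(B_j).$$

**Lemma 4.** *Let $\Gamma\subset\prod_jGL(U_j)$ be a semigroup whose projections are irreducible and almost multiplicative. Suppose $\chi(BB')=\chi(B)+\chi(B')$ on $\Gamma$. Then for every $B\in\Gamma$ and every $j$, all eigenvalues of $B_j$ have the same modulus.*

*Proof.* Let $H$ be the Zariski closure of $\Gamma$. Choose any irreducible $H^0$-submodules $Y_j\subset U_j$. By Lemma 3, $\rho(B_j|_{Y_j})=\rho(B_j)$ for $B\in\Gamma\cap H^0$.

For $B\in H^0$, let $\lambda(B)\in\mathfrak a$ be the Jordan projection of its image in the adjoint group of $H^0$. Let $\omega_j\in\mathfrak a^*$ be the highest restricted weight of $Y_j$. The split part of the centre acts on $Y_j$ by scalars, and the semisimple part acts with determinant one. Hence
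$$\omega_j(\lambda(B))=\log\rho(B_j|_{Y_j})-\frac{\log|\det(B_j|_{Y_j})|}{\dim Y_j}\ge0.\tag{6}$$

By hypothesis and multiplicativity of determinants, $\sum_j\beta_j\,\omega_j\circ\lambda$ is additive on $\Gamma\cap H^0$. Benoist's theorem gives $\sum_j\beta_j\omega_j=0$. Since all $\beta_j$ are positive, every quantity in (6) vanishes.

Thus for $B\in\Gamma\cap H^0$, all eigenvalues of $B_j|_{Y_j}$ have modulus $\rho(B_j)$. The submodules $Y_j$ were arbitrary, and every element of $\Gamma$ has a power in $H^0$. The lemma follows. ∎

### 5.3. A continuous potential forces domination

From now on we use the notation of Theorem E. Write $A_w=(A_w^{(j)})_j$. Let $\mathcal S$ be the semigroup of these tuples and $G$ its Zariski closure. Let $\mathscr S_j$ and $r_j$ be the objects associated with $\mathsf A^{(j)}$. For a tuple $B$ of nonzero endomorphisms put $\phi(B)=\sum_j\beta_j\log\|B_j\|$.

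**Proposition 5.** *If $S_nf(x)-\phi(x|_n)$ is uniformly bounded for some $f\in C(\Sigma)$, then every $\mathsf A^{(j)}$ is conformally dominated.*

The "three matrices lemma" of [BKM] inserts long runs of the identity matrix into a word. We replace the identity by an idempotent that is a limit of long products.

*Proof.* Let $C$ bound $|S_nf(x)-\phi(x|_n)|$. Then $\phi(uv)\ge\phi(u)+\phi(v)-3C$. Each summand of $\phi$ is subadditive, so every $\mathsf A^{(j)}$ is almost multiplicative.

Let $K\subset\prod_j\mathbb P\operatorname{End}(V_j)$ be the set of limit points of $[A_w]$ as $|w|\to\infty$. By Lemma 2(b), $K$ is a nonempty compact semigroup with continuous multiplication.

Let $[E]\in K$ be an idempotent, scaled so that $E_j^2=E_j$ for each $j$. In Steps 1 and 2 we show that $\operatorname{rank}E_j=r_j$.

**Step 1: $\chi$ is additive on the semigroup generated by the tuples $EA_wE$.**

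Choose words $e_n$ with $|e_n|\to\infty$ and nonzero scalars $t_{n,j}$ with $A^{(j)}_{e_n}/t_{n,j}\to E_j$. Let $m=[G:G^0]$. Replacing $e_n$ by $e_n^m$ and $t_{n,j}$ by $t_{n,j}^m$, we may assume that $A_{e_n}\in G^0$. After passing to a subsequence, there is $z\in\Sigma$ whose common prefix with $e_n$ has length tending to infinity. Put $s_n=\sum_j\beta_j\log|t_{n,j}|$.

For each word $w$, the number
$$b_n(w)=S_{|e_nw|}f(e_nwz)-s_n$$
is within $C$ of $\phi(e_nw)-s_n$, which tends to $\phi(EA_w)$. So it is bounded in $n$. By a diagonal argument we may assume that $b_n(w)\to b(w)$ for every $w$.

Fix words $w_1,\dots,w_k$. Given $n_1$, choose $n_1<n_2<\dots<n_k$ successively, so that for $i<k$ and all $y\in[e_{n_{i+1}}]$,
$$\big|S_{|e_{n_i}w_i|}f(e_{n_i}w_iy)-S_{|e_{n_i}w_i|}f(e_{n_i}w_iz)\big|<1/n_1.$$
This is possible because $f$ is continuous. Let $u=e_{n_1}w_1\cdots e_{n_k}w_k$. As $n_1\to\infty$,
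$$S_{|u|}f(uz)-\sum_is_{n_i}\to\sum_ib(w_i),\qquad \phi(u)-\sum_is_{n_i}\to\phi(EA_{w_1}\cdots EA_{w_k}).$$
The second limit is finite by Lemma 2(b). Hence
$$\Big|\phi(EA_{w_1}\cdots EA_{w_k})-\sum_ib(w_i)\Big|\le C.$$
Apply this to many repetitions of the list $w_1,\dots,w_k$ and use Gelfand's formula. We obtain
$$\chi(EA_{w_1}\cdots EA_{w_k}E)=\chi(EA_{w_1}\cdots EA_{w_k})=\sum_ib(w_i),$$
which proves additivity.

**Step 2: $\operatorname{rank}E_j=r_j$.**

Let $U_j=E_jV_j$. Let $\Omega$ be the set of $g\in\mathcal S\cap G^0$ such that $E_jg_j|_{U_j}$ is invertible for every $j$. This is a Zariski open condition on $G^0$, and the identity satisfies it. So $\Omega$ is Zariski dense in $G^0$. Let $\Gamma$ be the semigroup generated by $\{EgE:g\in\Omega\}$.

Let $W\subset V_j$ be an irreducible $G^0$-submodule. Since $A_{e_n}\in G^0$, we have $E_jW\subset W$. By Lemma 3, $E_jW\ne0$. The semigroup $\Gamma$ acts on $E_jW$ by invertible maps, and this action has two properties.

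* *It is irreducible.* If $0\ne v\in E_jW$, the vectors $g_jv$ with $g\in\Omega$ span $W$, by Zariski density. So the vectors $E_jg_jE_jv$ span $E_jW$.
* *It is almost multiplicative, and $\rho(B_j|_{E_jW})=\rho(B_j)$ for $B\in\Gamma$.* Indeed $B_j=B_jE_j$, so Lemma 3 gives
$$\|B_j\|\asymp\|B_j|_W\|\le\|E_j\|\,\|B_j|_{E_jW}\|\le\|E_j\|\,\|B_j\|.$$

By Step 1, Lemma 4 applies to the action of $\Gamma$ on $(E_jW_j)_j$, for every choice of irreducible $G^0$-submodules $W_j\subset V_j$. The space $U_j$ is a direct sum of such spaces $E_jW$. Hence for $B\in\Gamma$, every eigenvalue of $B_j|_{U_j}$ has modulus $\rho(B_j)$.

Normalise the maps $B_j|_{U_j}$ to have determinant $\pm1$. By (5), they then form a bounded semigroup. Its closure is a compact subsemigroup of $GL(U_j)$, and hence a compact group. So $U_j$ has an inner product for which all the maps $B_j|_{U_j}$ are similarities. Taking adjoints in this inner product, define
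$$\mathcal Z=\big\{M\in\operatorname{End}(V_j):(E_jM|_{U_j})^*(E_jM|_{U_j})\in\mathbb R\cdot\mathrm{Id}\big\}.$$
This set is Zariski closed and invariant under scalars. It contains $g_j$ for every $g\in\Omega$, and therefore for every $g\in G^0$.

Take $Q\in\mathscr S_j$ of rank $r_j$. Then $Q^m$ is a limit of scalar multiples of elements $g_j$ with $g\in G^0$, so $Q^m\in\mathcal Z$. By Lemma 2(b), $E_jQ^mE_j\ne0$. Thus $E_jQ^m|_{U_j}$ is a nonzero similarity, and so is invertible. It follows that $\dim U_j\le r_j$. Equality holds by the minimality of $r_j$.

**Step 3: every element of $K$ has $j$-th component of rank $r_j$.**

This is a standard argument for compact semigroups. Cutting long words in half and passing to a subsequence shows that each element of $K$ is a product of two elements of $K$. Let $\mathbf b\in K$. Repeatedly factoring the right-hand factor gives
$$\mathbf b=\mathbf p_n\mathbf c_n,\qquad \mathbf p_n,\mathbf c_n\in K,\qquad \mathbf p_{n+1}\in\mathbf p_nK.$$
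Along a subsequence, $\mathbf p_n\to\mathbf p$ and $\mathbf c_n\to\mathbf c$. By compactness, $\mathbf p\in\mathbf pK$. So $\{\mathbf q\in K:\mathbf p\mathbf q=\mathbf p\}$ is a nonempty compact semigroup, and it therefore contains an idempotent $\mathbf e$. Then $\mathbf b=\mathbf p\mathbf e\mathbf c$, and the claim follows from Step 2.

**Step 4: domination.**

Fix $j$ and drop it from the notation. By compactness and the definition of $r$, we have $\alpha_r\asymp\alpha_1$ on $\mathscr S$. If $r=d$, the proof is complete. Otherwise put
$$\vartheta(w)=\frac{\|\wedge^{r+1}A_w\|}{(\kappa\|A_w\|)^{r+1}}\asymp\frac{\alpha_{r+1}(A_w)}{\alpha_r(A_w)}.$$
Almost multiplicativity gives $\vartheta(uv)\le\vartheta(u)\vartheta(v)$. Step 3 gives $\max_{|w|=n}\vartheta(w)\to0$. A submultiplicative sequence that tends to zero does so exponentially. Hence $\mathsf A$ is $r$-dominated. ∎

### 5.4. From the measure to the potential

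When $J>1$, the function $\phi$ may have several equilibrium states, and (F1) need not apply to it. The next proposition deals with this. The auxiliary potential in its proof, and the verification of (F1) for it, follow Bochi and Morris [BM2].

**Proposition 6.** *If an equilibrium state $\mu$ of $\phi$ is quasi-Bernoulli, then $\mu[w]\asymp e^{\phi(w)-|w|P(\phi)}$.*

*Proof.* Choose irreducible $G^0$-submodules $W_j\subset V_j$. Let $\mathcal W$ be the finite orbit of the tuple $(W_j)_j$, and put
$$\psi(w)=\max_{W'\in\mathcal W}\sum_j\beta_j\log\|A_w^{(j)}|_{W'_j}\|.$$
Then $\psi$ is subadditive and $\psi\le\phi$.

*The function $\psi$ satisfies (F1).* Take $W',W''\in\mathcal W$, linear maps $B_j:W_j'\to V_j$ of norm one, and unit vectors $\xi_j\in W''_j$. Choose a word $v_0$ with $A_{v_0}W''=W'$. For each $j$, the condition $B_jg_jA_{v_0}^{(j)}\xi_j\ne0$ defines a nonempty Zariski open set of $g\in G^0$. Some $g\in\mathcal S\cap G^0$ lies in all these sets. So there is a word $v$ with
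$$A_vW''=W'\quad\text{and}\quad B_jA_v^{(j)}\xi_j\ne0\ \text{ for all }j.$$
By compactness, $v$ can be taken from a fixed finite set $F$, with all the norms $\|B_jA_v^{(j)}\xi_j\|$ uniformly bounded below.

Given words $u$ and $w$, let $W'$ attain the maximum for $u$, and let $B_j$ be the normalisation of $A_u^{(j)}|_{W_j'}$. Let $\widetilde W$ attain the maximum for $w$, and put $W''=A_w\widetilde W$. Let $\xi_j$ be the normalised image of a most expanded vector of $A_w^{(j)}|_{\widetilde W_j}$. The resulting $v\in F$ satisfies $\psi(uvw)\ge\psi(u)+\psi(w)-C$, with $C$ independent of $u,w$.

*The functions $\psi$ and $\phi$ have the same asymptotic $\mu$-average.* Let $\check\mu[w_1\cdots w_n]=\mu[w_n\cdots w_1]$. This is again an invariant quasi-Bernoulli measure. Fix $j$, and let $\ell_j=\lim\frac1n\int\log\|A^{(j)}_{x|_n}\|\,d\mu$. For $Y$ in the orbit of $W_j$, set
$$\mathcal E_Y=\Big\{y\in\Sigma:\tfrac1n\log\big\|A^{(j)}_{y_{n-1}}\cdots A^{(j)}_{y_0}|_Y\big\|\to\ell_j\Big\}.$$
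These finitely many subspaces span $V_j$. By Oseledets' theorem, $\check\mu(\mathcal E_{Y^*})>0$ for one of them, say $Y^*$.

For any $Y$ and any word $w$, there is a word $u$ of bounded length such that the matrices of $wu$, applied successively, carry $Y$ to $Y^*$. Then $wu\,\mathcal E_{Y^*}\subset\mathcal E_Y$. The quasi-Bernoulli inequality extends from cylinders to Borel sets in its second factor, so
$$\check\mu(\mathcal E_Y\cap[w])\ge c\,\check\mu[w]$$
with $c>0$ independent of $w$. By martingale convergence, $\check\mu(\mathcal E_Y)=1$. Bounded convergence now gives
$$\lim\tfrac1n\int\psi(x|_n)\,d\mu=\sum_j\beta_j\ell_j=\lim\tfrac1n\int\phi(x|_n)\,d\mu.$$

*Conclusion.* Since $\psi\le\phi$, it follows that $P(\psi)=P(\phi)$ and that $\mu$ is the equilibrium state of $\psi$. By (F1),
$$\mu[w]\asymp e^{\psi(w)-|w|P(\phi)}.$$
This holds for every choice of $(W_j)$. Decompose each $V_j$ into irreducible $G^0$-submodules. Then $\phi$ differs by a bounded amount from the maximum of the finitely many resulting functions $\psi$. The proposition follows. ∎

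### 5.5. Proofs of Theorem E and Corollary F

*Proof of Theorem E.* (1) If $\mu$ is quasi-Bernoulli, Proposition 6 shows that $\phi(uv)-\phi(u)-\phi(v)$ is bounded. Each summand of $\phi$ is subadditive, so every $\mathsf A^{(j)}$ is almost multiplicative. The converse follows from (F1). The geometric criterion is Lemma 2.

(2) Suppose $\mu$ is Gibbs for a continuous $f$. Then $\mu$ is quasi-Bernoulli. By Proposition 6, the function $f+P(\phi)$ satisfies the hypothesis of Proposition 5. So every $\mathsf A^{(j)}$ is conformally dominated.

The remaining implication is classical. Let $\mathsf A$ be conformally dominated with index $k$, and put $B_i=\wedge^kA_i$. Then $\|B_w\|\asymp\|A_w\|^k$, and the tuple $(B_i)$ is $1$-dominated. For a $1$-dominated tuple there is a Hölder map $\xi$ from $\Sigma$ to projective space with
$$B_i\xi(x)=\xi(ix),\qquad \|B_w|_{\xi(x)}\|\asymp\|B_w\|.$$
This is the dominating line bundle; see [BG] and [BM1, Lemma 2.2]. The statement is trivial when $k=d$. Hence $f(x)=\frac1k\log\|B_{x_0}|_{\xi(\sigma x)}\|$ is Hölder, and $S_nf(x)-\log\|A_{x|_n}\|$ is bounded.

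If every $\mathsf A^{(j)}$ is conformally dominated, summing these potentials with weights $\beta_j$ gives a Hölder $f$ with $S_nf(x)-\phi(x|_n)$ bounded. By (F1), $\mu$ is Gibbs for $f-P(\phi)$. ∎

*Proof of Corollary F.* For $1\le k<d$, the tuple $\wedge^k\mathsf A$ is irreducible. It has $r=1$ by the theorem of Goldsheid and Margulis [GM] that a Zariski dense semigroup is contracting in every exterior power. The index in the definition of conformal domination always equals $r$, because limits of long normalised products have exactly that rank and no nonzero element of $\mathscr S$ has smaller rank. So $\wedge^k\mathsf A$ is conformally dominated if and only if it is $1$-dominated, that is, if and only if $\mathsf A$ is $k$-dominated. The one-dimensional tuples $\wedge^0\mathsf A$ and $\wedge^d\mathsf A$ impose no condition. Now apply Theorem E. ∎
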